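# Marked schemes without quasi-stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertone, Cioffi and Roggero proved that the marked family over a quasi-stable ideal is a flat family over an affine scheme, and that this scheme is open in a Hilbert scheme once the degree bound is large enough. We prove this over ℤ, for modules, on products of projective spaces, and under a weaker hypothesis. On $\mathbb P^n$ the new hypothesis is strictly weaker than quasi-stability. On $(\mathbb P^1)^n$ it holds for every monomial ideal, and the charts are cut out by explicit quadrics. For arbitrary monomial ideals on $\mathbb P^n$ we prove a local version and show that Zariski openness can fail.

## 1. Introduction

### 1.1. Previous results

Let $\mathfrak j\subset K[x_1,\dots,x_n]$ be a monomial ideal and $N$ the set of monomials outside it. For $m\ge0$, the *marked family* consists of the ideals $I$ such that $N_{\le t}$ is a basis of $K[x]_{\le t}/I_{\le t}$ for all $t\ge m$.

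The main theorem of [BCR, §6] assumes that $\mathfrak j$ is **quasi-stable**, with satiety $\rho$. It says that the family is flat, is represented by an affine scheme of finite type, and is open in the Hilbert scheme of $\mathbb P^n$ for $m\ge\rho-1$. The equations constructed there have degree at most $d(d^n-1)/(d-1)$, where $d$ bounds the degrees of the marked polynomials.

Quasi-stability is restrictive. Up to reordering the variables, it says that the associated primes of $\mathfrak j$ form a chain [BG]. The other versions of the theorem that I know keep this hypothesis or a stronger one. They treat strongly stable ideals [BLR, LR], homogeneous quasi-stable ideals [CMR1], quasi-stable modules and Quot schemes [ABRS], and quotient rings [BCOS].

Beyond quasi-stability, [CMR2] proves representability when a Noetherian reduction with prescribed tails is given. Bertone and Bovero [BB] define homogeneous border bases on arbitrary infinite order ideals. In [BB, §7] they expect the resulting families to be open in a Hilbert scheme under suitable hypotheses, which they leave unspecified.

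### 1.2. Setting

All rings are Noetherian. Partition a set $X$ of $n$ variables into nonempty *blocks* $X_1,\dots,X_r$. Let
$$P=\mathbb P^{|X_1|}_{\mathbb Z}\times\dots\times\mathbb P^{|X_r|}_{\mathbb Z},$$
with coordinates $h_b,X_b$ on the $b$-th factor. It compactifies $\mathbb A^n=\{h_1\cdots h_r\ne0\}$.

Put $F_A=A[X]^q$, with basis vectors of degree zero. Write $\deg_b$ for the total degree in $X_b$, and $\deg=(\deg_1,\dots,\deg_r)$. Vectors are compared coordinatewise, with maximum $\vee$ and minimum $\wedge$. The unit vectors are $\varepsilon_b$, and $\mathbf 1=\sum\varepsilon_b$. The notation $t\gg0$ means that all coordinates are large.

Let $\mathfrak j$ be any proper monomial submodule and $N$ the set of monomials outside it. For $m\in\mathbb N^r$, define
$$\mathrm{Mf}_m(A)=\{\text{submodules } I\subset F_A:\ (F_A)_{\le t}=I_{\le t}\oplus AN_{\le t}\text{ for all }t\ge m\}.$$
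For $r=q=1$ this is the functor of [BCR].

Let $Q$ be the Quot scheme of quotients of $\mathcal O_P^q$ whose multigraded Hilbert polynomial equals $|N_{\le t}|$ for $t\gg0$. For $q=1$ it is a Hilbert scheme. Homogenization gives a flat family, and hence a map $\iota:\mathrm{Mf}_m\to Q$ (see §2).

Let $\rho_b\ge 0$ be the least integer such that $\mathfrak j$ and $\mathfrak j:(X_b)^\infty$ contain the same monomials of $b$-degree at least $\rho_b$. Put $\rho=(\rho_1,\dots,\rho_r)$. For $r=1$ this is the satiety.

A *$b$-cone* $u[\sigma]$ is the set of products of a monomial $u$ with all monomials in a set $\sigma\subset X_b$. We call $u$ its *apex*, $\sigma$ its *face* and $\deg_bu$ its *level*.

**Definition.** The module $\mathfrak j$ is *$m$-layered* if, for each $b$, the set $N$ has a partition into $b$-cones of bounded level with the following properties.

- **(L1)** Cones with empty face have level at most $m_b$.
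- **(L2)** Suppose the face of one cone contains $x$ but not $y$, and the face of another contains $y$ but not $x$. Then there is an integer $e>m_b$, strictly between their levels, such that the face of every cone of level $e$ contains both $x$ and $y$.

The module $\mathfrak j$ is *block quasi-stable* if, for each $b$, the modules $\mathfrak j:x^\infty$ with $x\in X_b$ are totally ordered by inclusion.

For $r=1$, block quasi-stability is quasi-stability up to reordering [BCR, Theorem 2.2]. For $r=n$ it is no condition at all.

### 1.3. New results

**Theorem A.** If $\mathfrak j$ is $m$-layered, then $\mathrm{Mf}_m$ is an affine scheme of finite type over ℤ, and $\iota$ is an open immersion.

**Theorem B.** Let $\mathfrak j$ be block quasi-stable.

1. For every $m\ge\rho-\mathbf 1$, the module $\mathfrak j$ is $m$-layered. The resulting open subscheme $\mathrm{Mf}_m\subset Q$ does not depend on such $m$.
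2. For every $m$, the scheme $\mathrm{Mf}_m$ is defined in an affine space by finitely many explicit equations of degree at most two, namely (4.2).
3. Over an algebraically closed field, let $\mathfrak j$ range over the block quasi-stable modules with the given Hilbert polynomial. The translates of the charts in (1) under $\prod_b GL_{|X_b|+1}$ cover $Q$.

The case $r=q=1$ contains the theorem of [BCR]. Our quadrics use more variables than their equations do. The case $r=n$ removes the hypothesis on $\mathfrak j$ altogether.

**Corollary.** Let $\mathfrak j$ be **any** monomial ideal, and let $a_i$ be the largest exponent of $x_i$ in its minimal generators. Bound degrees in each variable separately. If $m_i\ge a_i-1$ for all $i$, then the marked family is an affine open subscheme of the Hilbert scheme of $(\mathbb P^1)^n$, defined by explicit quadrics.

Indeed, $\rho_i=a_i$ in this case. If we keep an arbitrary partition, for example $P=\mathbb P^n$, the following still holds.

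**Theorem C.** Let $\mathfrak j$ be arbitrary.

1. For every $m$, the functor $\mathrm{Mf}_m$ is represented by a Noetherian affine scheme, and $\iota$ is a monomorphism. For $m\gg0$, it is an intersection of countably many open subschemes of $Q$.
2. For $m\ge\rho-\mathbf 1$, the map $\iota$ is an isomorphism on local rings at $\mathfrak j$, in every characteristic.
3. For $m\ge\rho-\mathbf 1$, the set $\mathrm{Mf}_m(\mathbb C)$ contains a Euclidean neighbourhood of $\mathfrak j$ in $Q(\mathbb C)$.

Finally, return to the original setting $r=q=1$. Call $\mathfrak j$ *open* if $\iota$ is an open immersion for some $m$. Associated primes and dimensions are taken over a field.

**Theorem D.**

1. If $\mathfrak j$ is open, then it has a smallest associated prime.
2. Conversely, every set of monomial primes with a smallest member of height at least two is the set of associated primes of an open ideal.
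3. Suppose that $\mathfrak j$ has no embedded primes, or $\dim K[X]/\mathfrak j\le1$, or $n\le3$. Then $\mathfrak j$ is open if and only if it is quasi-stable up to reordering.
4. In four variables, $(z_1^2,z_1z_2,z_1x,z_2^{k+1},z_2^ky)$ is open for $k=3$ and is not open for $k=2$.

Thus Theorem A goes beyond chains of primes on $\mathbb P^n$ itself. The two ideals in (4) have the same associated primes, so these primes do not determine openness. I do not obtain a complete classification of open ideals for $n\ge4$.

## 2. Arbitrary monomial modules

We use Grothendieck's construction of $Q$ [N], cohomology and base change [H, III.12.11], and Serre's theorems on $P$. The latter say that a finitely generated multigraded module agrees with the sections of its sheaf in degrees $t\gg0$, and that higher cohomology vanishes there. They follow from the cohomology of the bundles $\mathcal O(t)$, as on projective space.

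### 2.1. Normal forms and homogenization

An element $I\in\mathrm{Mf}_m(A)$ gives a projection $\nu:F_A\to AN$ with kernel $I$. For all monomials $w$ and variables $x$, it satisfies:

- **(N1)** $\nu(w)=w$ if $w\in N$;
- **(N2)** $\nu(w)\in AN_{\le \deg w\vee m}$;
- **(N3)** $\nu(xw)=\nu(x\nu(w))$.

Conversely, the kernel of an $A$-linear map with these properties is spanned by the elements $w-\nu(w)$ and belongs to $\mathrm{Mf}_m(A)$. This description is compatible with base change. It also shows that $\mathrm{Mf}_m$ is a closed subfunctor of $\mathrm{Mf}_{m'}$ for $m\le m'$, defined by the vanishing of coefficients of $\nu$.

Identify $(F_A)_{\le t}$ with $H^0(P_A,\mathcal O(t)^q)$. Then
$$\bigoplus_{t\ge m}(F_A)_{\le t}/I_{\le t}$$
is a module over the homogeneous coordinate ring of $P_A$, with $h_b$ acting by inclusion. It is $A$-free, so its sheaf $\mathcal M_I$ is an $A$-flat quotient of $\mathcal O^q$. This defines $\iota$. The restriction of $\mathcal M_I$ to $\mathbb A^n$ is $F_A/I$, so $\iota$ is a monomorphism.

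**Lemma 2.1.** Let $\mathcal M\in Q(A)$. If $N_{\le t}$ is a basis of $H^0(\mathcal M(t))$ for all $t\ge m$, then $\mathcal M=\mathcal M_I$ for some $I\in\mathrm{Mf}_m(A)$.

*Proof.* Multiplication by $h_b$ carries each of these bases into the next, so it is injective. Hence $H^0(\mathcal M(t))$ injects into the direct limit $H^0(\mathbb A^n,\mathcal M)$. Write this limit as $F_A/I$. Then $H^0(\mathcal M(t))=(F_A)_{\le t}/I_{\le t}$ for all $t\ge m$, and the claim follows. ∎

### 2.2. Proof of Theorem C(1)

Choose $m'\ge m$ large. For all $t\ge m'$, the direct image $\mathcal E_t$ of the $t$-th twist of the universal quotient is then locally free of rank $|N_{\le t}|$, commutes with base change, and is generated by $F_{\le t}$. Let $U_t\subset Q$ be the open set on which $N_{\le t}$ is a basis of $\mathcal E_t$.

If $I\in\mathrm{Mf}_{m'}(A)$, the sections $N_{\le t}$ are independent on every fibre, because their restrictions to $\mathbb A^n$ are. Hence $\iota(I)\in U_t(A)$. With Lemma 2.1, this gives
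$$\mathrm{Mf}_{m'}=\bigcap_{t\ge m'}U_t. \tag{2.1}$$

For $t_0=k\mathbf 1$ with $k\gg0$, the bundle $\mathcal E_{t_0}$ gives Grothendieck's closed embedding of $Q$ in a Grassmannian. The set $U_{t_0}$ is the preimage of a standard chart, so it is affine, say $\operatorname{Spec}B_0$.

Each $U_t$ is the nonvanishing locus of a section of a line bundle. Thus (2.1) is a decreasing intersection of affine open subschemes $\operatorname{Spec}B_i\subset\operatorname{Spec}B_0$. It is represented by $B=\varinjlim B_i$. Every ideal of every $B_i$ is extended from $B_0$, so the same holds for $B$. Therefore $B$ is Noetherian. Finally, $\mathrm{Mf}_m$ is closed in $\mathrm{Mf}_{m'}$. ∎

### 2.3. A criterion for local isomorphism

Let $K$ be a field and $I\in\mathrm{Mf}_m(K)$. Identify $M=F_K/I$ with $KN$. For $f\in M$, let $\deg_bf$ be the largest $b$-degree of a monomial occurring in $f$.

Call $I$ *full* if, for every $b$ and every $f\in M$ with $\deg_bf>m_b$, some $x\in X_b$ satisfies $\deg_b(xf)>\deg_bf$.

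**Lemma 2.2.** At every full point $\xi$, the map $\iota$ induces an isomorphism of local rings.

*Proof.* Let $I$ be the submodule over the residue field $K$ of $\xi$. The $h_b$ are nonzerodivisors on $\mathcal M_I$, so restriction embeds $H^0(\mathcal M_I(t))$ in $M$. We claim that
$$H^0(\mathcal M_I(t))=KN_{\le t}\qquad\text{for all }t\ge m. \tag{2.2}$$

This holds for $t\gg0$ by Serre's theorem. Suppose that $t\ge m$ and that $f\in H^0(\mathcal M_I(t))$ has $\deg_bf>t_b$. Applying fullness $s$ times gives a monomial $v$ of degree $s$ in $X_b$ with $\deg_b(vf)>t_b+s$. But for $s\gg0$,
$$vf\in H^0(\mathcal M_I(t+s\mathbf 1))=KN_{\le t+s\mathbf 1}.$$
This contradiction proves (2.2).

The rest is the base-change argument behind the comparison theorem of [PS]. Put $A=\mathcal O_{Q,\iota(\xi)}$, and let $\mathcal M$ be the universal quotient over $A$. Statement (2.2) descends to the residue field of $A$. The sections $N_{\le t}$ lift to $A$, so the base-change map on $H^0$ is surjective. By [H, III.12.11] and Nakayama's lemma, $H^0(\mathcal M(t))$ is free with basis $N_{\le t}$ for all $t\ge m$.

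By Lemma 2.1, the map $\operatorname{Spec}A\to Q$ lifts to $\mathrm{Mf}_m$. Since $\iota$ is a monomorphism, the composite $\operatorname{Spec}\mathcal O_\xi\to\operatorname{Spec}A\to\mathrm{Mf}_m$ is the canonical map. The lift therefore gives an inverse of $A\to\mathcal O_\xi$. ∎

*Proof of Theorem C(2).* Take $I=\mathfrak j$ and $f\in M$ with $\deg_bf>m_b$. Let $u$ be a monomial of $f$ of largest $b$-degree. Then $\deg_bu\ge\rho_b$, so $xu\in N$ for some $x\in X_b$. This monomial occurs in $xf$. Hence $\mathfrak j$ is full, and Lemma 2.2 applies. ∎

*Proof of Theorem C(3).* Choose $L\ge m$ bounding the degrees of the minimal generators of $\mathfrak j$. By (2), on a Zariski neighbourhood of $\mathfrak j$ in $Q_{\mathbb C}$, each of the finitely many monomials $g\in\mathfrak j_{\le L}$ satisfies a relation
$$g=\sum_{u\in N_{\le\deg g\vee m}}c_{g,u}\,u$$
in the $(\deg g\vee m)$-th twist of the universal quotient. The regular functions $c_{g,u}$ vanish at $\mathfrak j$. Take a point $\mathcal M$ of the Euclidean neighbourhood on which $\sum_u|c_{g,u}|<1$ for all $g$.

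Let $t\ge m$. Every monomial $w\in\mathfrak j_{\le t}$ factors as $vg$ with $g\in\mathfrak j$ and $\deg g=\deg w\wedge L$. Then $\deg v+(\deg g\vee m)\le t$, so $w=\sum c_{g,u}vu$ in $H^0(\mathcal M(t))$.

Let $\lambda$ be a linear functional on this space that vanishes on $N_{\le t}$. Apply the last relation to a monomial $w\in\mathfrak j_{\le t}$ maximizing $|\lambda(w)|$. It shows that this maximum is zero. Thus $N_{\le t}$ spans the image of $F_{\le t}$.

For $t\ge m'$, a dimension count now gives $\mathcal M\in U_t$. Hence $\mathcal M\in\mathrm{Mf}_{m'}$ by (2.1). The spanning property for all $t\ge m$ gives (N2), so $\mathcal M\in\mathrm{Mf}_m$. ∎

## 3. Proof of Theorem A

The following lemma replaces the Pommaret reduction used in [BCR]. Fix $I\in\mathrm{Mf}_m(A)$, a subring $C\subset A$, a block $X_b$, and a family of $b$-cones in $N$ satisfying (L2). Define:

- $V_d$, the $C$-span in $M=F_A/I$ of the cones of level at most $d$;
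- $\tau_d$, the intersection of the faces of the cones of level $d$, with $\tau_d=X_b$ if there are none.

**Lemma 3.1.** Assume that $xu\in V_{\max(\ell+1,m_b)}$ for every $x\in X_b$ and every apex $u$ of level $\ell$. Then
$$xV_d\subset V_d\qquad\text{for all }d>m_b\text{ and }x\in\tau_d.$$

*Proof.* We use induction on $d$. For $x\in\tau_d$, let $e(x)$ be the largest $e$ with $m_b<e<d$ and $x\in\tau_e$. If there is none, put $e(x)=-1$.

Let $\beta(x)$ be the set of pairs $(\ell,\sigma)$ that occur as the level and face of a cone and satisfy
$$e(x)<\ell<d,\qquad x\notin\sigma.$$
This set is finite. For fixed $d$ we use a second induction on $|\beta(x)|$.

Let $u[\sigma]$ be a cone of level $\ell\le d$. We must show that $x\,C[\sigma]u\subset V_d$. This is clear if $x\in\sigma$, and it follows from the first induction if $\ell\le e(x)$.

In the remaining case, $(\ell,\sigma)\in\beta(x)$. Then $xu\in V_d$ by assumption, so it suffices to prove $yV_d\subset V_d$ for each $y\in\sigma$. Fix such a $y$. We claim:

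> Every cone of level in $[e(x),d]$ whose face contains $x$ also has $y$ in its face.

Otherwise, apply (L2) to that cone and $u[\sigma]$. This gives $e>m_b$ with $e(x)<e<d$ and $x\in\tau_e$, contrary to the choice of $e(x)$.

The claim gives $y\in\tau_d$. It also gives $y\in\tau_{e(x)}$ if $e(x)\ne-1$. Hence $e(y)\ge e(x)$, and the claim then gives $\beta(y)\subset\beta(x)$. The inclusion is strict because $(\ell,\sigma)\notin\beta(y)$. The second induction yields $yV_d\subset V_d$. ∎

Now assume that $\mathfrak j$ is $m$-layered, and fix the partitions into cones.

**Step 1: finite type.** Write $\mathrm{Mf}_m=\operatorname{Spec}B$, with universal normal form $\nu$. Choose $E\ge m$ with $E_b$ larger than all levels of $b$-cones. Let $C\subset B$ be the subring generated by the finitely many coefficients of the $\nu(w)$ with $\deg w\le E$.

For $0\le b\le r$, let $W_b$ be the set of monomials with $\deg_c\le E_c$ for all $c>b$. We show by induction on $b$ that
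$$\nu(W_b)\subset C(N\cap W_b).$$
For $b=0$ this follows from the definition of $C$ and (N2).

Let $b>0$. The set $N\cap W_b$ is a union of $b$-cones of the partition, and this subfamily inherits (L2). If $u$ is one of its apexes and $x\in X_b$, then $xu\in W_{b-1}$. By induction and (N2), the element $\nu(xu)$ is a $C$-combination of monomials of $N\cap W_b$ of $b$-degree at most $\max(\deg_bu+1,m_b)$. The level of a cone is at most the $b$-degree of any of its monomials. So the assumption of Lemma 3.1 holds.

Taking $d$ above $m_b$ and all levels, we find that $C(N\cap W_b)$ is a $C[X_b]$-submodule of $M$. Every $w\in W_b$ is a monomial in $X_b$ times an element of $W_{b-1}$. Therefore $\nu(w)\in C(N\cap W_b)$, which completes the induction.

For $b=r$, we conclude that $\nu$ is defined over $C$. The universal property gives a map $B\to C$ whose composite with $C\subset B$ is the identity. Hence $B=C$ is finitely generated.

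**Step 2: every point is full.** Let $I\in\mathrm{Mf}_m(K)$. By (N2), Lemma 3.1 applies with $C=K$ to the whole partition into $b$-cones.

Suppose $\deg_bf=k>m_b$, and let $f'$ be the part of $f$ of $b$-degree $k$. For $x\in X_b$, condition (N2) gives $\deg_b x(f-f')\le k$. It therefore suffices to find $x\in X_b$ with $\deg_b(xf')=k+1$.

By (L1), the cones meeting the support of $f'$ have nonempty faces. Let $d$ be their largest level.

If $d\le m_b+1$, then (L2) forces these faces to form a chain. Any variable in the smallest face works.

If $d\ge m_b+2$, the faces of levels $d-1$ and $d$ are nonempty by (L1) and form a chain by (L2). Choose $x\in\tau_{d-1}\cap\tau_d$. Write $f'=f_1+f_2$, where $f_1\ne0$ is supported on cones of level $d$ and $f_2\in V_{d-1}$. Then $xf_1$ is nonzero, has $b$-degree $k+1$, and is supported on cones of level $d$. By Lemma 3.1, $xf_2\in V_{d-1}$. The cones are disjoint, so $xf_2$ cancels no term of $xf_1$.

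**Step 3: conclusion.** By Step 2 and Lemma 2.2, the map $\iota$ is flat. By Step 1 it is a monomorphism of finite presentation. A flat monomorphism of finite presentation is an open immersion [EGA, 17.9.1]. ∎

## 4. Proof of Theorem B

Order each block $X_b=\{y_1<\dots<y_s\}$ so that the modules $\mathfrak j_k=\mathfrak j:y_k^\infty$ increase. Put $\mathfrak j_0=\mathfrak j$ and $\mathfrak j_{s+1}=F$. Let $a\ge1$ bound all exponents in the minimal generators of $\mathfrak j$.

### 4.1. The threshold

We use the blockwise form of the usual cone decomposition of a quasi-stable ideal. The set $N$ is the disjoint union, for $0\le k\le s$, of the sets of monomials in $\mathfrak j_{k+1}\setminus\mathfrak j_k$.

For $1\le i\le k\le s$ we have
$$\mathfrak j_k:y_i^\infty=\mathfrak j_i:y_k^\infty\subset\mathfrak j_k.$$
So membership in $\mathfrak j_k$ and in $\mathfrak j_{k+1}$ does not depend on the exponents of $y_1,\dots,y_k$. The $k$-th set is therefore a disjoint union of cones $u[y_1,\dots,y_k]$, with $u$ free of these variables.

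For $l>k$, such an apex lies in $(\mathfrak j:y_l^\infty)\setminus\mathfrak j$, so its $y_l$-exponent is less than $a$. Thus all levels are less than
$$D_b:=|X_b|(a-1)+1.$$

The faces form a chain, so (L2) is vacuous. The cones with empty face are the monomials of $\mathfrak j_1\setminus\mathfrak j$. Since $\mathfrak j_1=\mathfrak j:(X_b)^\infty$, their levels are at most $\rho_b-1$. Hence $\mathfrak j$ is $m$-layered for $m\ge\rho-\mathbf 1$.

Independence of $m$ follows by taking $x=y_1$ and $m_b\ge\rho_b$ in the next lemma, which adapts [BCR, Lemma 5.3]. This proves B(1).

**Lemma 4.1.** Let $\mathfrak j$ be arbitrary and $m_b\ge1$. Suppose that some $x\in X_b$ satisfies $xu\in N$ for all $u\in N$ with $\deg_bu=m_b$. Then $\mathrm{Mf}_m=\mathrm{Mf}_{m-\varepsilon_b}$.

*Proof.* Suppose $\deg_bw<m_b$ and $\nu(w)$ has a nonzero term $cu$ with $\deg_bu=m_b$. Then $\nu(xw)=\nu(x\nu(w))$ contains the term $cxu$, of $b$-degree $m_b+1$. This contradicts (N2). So $\nu$ satisfies (N2) for $m-\varepsilon_b$. ∎

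### 4.2. Quadratic equations

For a fixed block $X_b$, let $\mu(w)$ be the smallest variable of $X_b$ dividing $w$. A monomial $u\in N$ with $\deg_bu\ge D_b$ is not an apex, so it is divisible by a variable in the face of its cone. Faces are initial segments of $X_b$. Hence, for $x\in X_b$,
$$u\in N,\quad \deg_bu\ge D_b,\quad xu\notin N\quad\Longrightarrow\quad\mu(xu)<x. \tag{4.1}$$

Let $E\ge(D\vee m)+\mathbf 1$. Let $T_E(A)$ be the set of linear maps $\nu:(F_A)_{\le E}\to AN_{\le E}$ that satisfy (N1) and (N2), and satisfy (N3) whenever $\deg(xw)\le E$.

Write $\nu(w)=\sum_u c_{w,u}u$. Conditions (N1) and (N2) set certain coefficients equal to $0$ or $1$. In the affine space of the remaining coefficients, $T_E$ is defined by
$$c_{xw,v}=\sum_{u\in N_{\le\deg w\vee m}}c_{w,u}\,c_{xu,v}\qquad\big(\deg(xw)\le E,\ v\in N_{\le E}\big). \tag{4.2}$$
These equations are analogous to Mourrain's commutation relations for border bases [M].

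We prove that restriction $T_{E+\varepsilon_b}\to T_E$ is bijective. Iterating gives $\mathrm{Mf}_m=T_E$, which is B(2).

**Construction of the extension.** Let $\nu\in T_E(A)$. Among monomials of degree at most $E+\varepsilon_b$, call those of $b$-degree $E_b+1$ *new* and the others *old*. Any extension must satisfy
$$\nu(w)=\nu\big(x\,\nu(w/x)\big),\qquad x=\mu(w), \tag{4.3}$$
for every new $w$.

For new $w\in N$, put $\nu(w)=w$, which agrees with (4.3). For new $w\notin N$, formula (4.3) defines $\nu(w)$ by recursion on $\mu(w)$. Indeed, by (4.1), each monomial $xu$ of $x\nu(w/x)$ is old, lies in $N$, or has $\mu(xu)<x$. These monomials have degree at most $\deg w\vee m$, so (N2) is preserved. Thus there is exactly one candidate extension, and only (N3) remains to be checked.

**Verification of (N3).** Call a pair $(y,w)$ with $\deg(yw)\le E+\varepsilon_b$ *good* if $\nu(yw)=\nu(y\nu(w))$. It is good if $yw$ is old or $w\in N$.

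Suppose $yw$ is new, so that $x=\mu(w)$ is defined. Extend the order on $X_b$ to all variables, with $X_b$ first. We use lexicographic induction on $(y,\mu(w))$.

If $y\le x$, the pair is good by (4.3). Suppose $x<y$. Write $w=xw'$ and $\nu(w')=\sum c_uu$. The monomial $yw'$ is old, so $f=yw'-y\nu(w')$ lies in $F_{\le E}$ and has $\nu(f)=0$.

By induction, all pairs with first entry $x$ are good. Hence $\nu(xf)=0$ and $\nu(w)=\sum c_u\nu(xu)$. It follows that
$$\nu(yw)-\nu(y\nu(w))=\sum_u c_u\big[\nu(y\cdot xu)-\nu(y\nu(xu))\big].$$

Each pair $(y,xu)$ in this sum is good. This is known if $yxu$ is old or $xu\in N$. Otherwise $\deg_bu\ge E_b-1\ge D_b$, so $\mu(xu)<x$ by (4.1), and the induction applies. Thus $(y,w)$ is good. ∎

### 4.3. The open cover

Work over an algebraically closed field. The complement of the union of the translated charts is closed in $Q$. It is stable under $\prod GL_{|X_b|+1}$ and under the torus rescaling the $q$ basis vectors. If it is nonempty, Borel's fixed point theorem gives a point in it fixed by the triangular subgroup of the product of these groups.

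Let $J$ be the saturated multigraded submodule defining that point. Torus invariance makes $J$ monomial. Order each set $\{h_b\}\cup X_b$ with $h_b$ smallest, and choose the triangular subgroup that contains the substitutions $x\mapsto x+y$ for $x<y$ in the same set.

If $x^ew\in J$ and $x\nmid w$, then $y^ew\in J$. Hence $J:x^\infty\subset J:y^\infty$. In particular,
$$J:h_b^\infty=J:(h_b,X_b)^\infty=J.$$
So $J$ is generated by monomials free of the $h_b$, and these define a block quasi-stable module. The fixed point lies in the chart of that module, a contradiction. This proves B(3). ∎

## 5. Proof of Theorem D

Throughout this section, $r=q=1$.

### 5.1. Open ideals with prescribed associated primes

If the smallest prime is maximal, take $\mathfrak j$ equal to it. Otherwise we may assume that it is $(z_1,z_2)$, since any further variables in it can be added to $\mathfrak j$ without changing $N$.

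Let $Y\ne\emptyset$ be the set of remaining variables. Write the other primes as $(z_1,z_2)+\mathfrak p_i$ for $1\le i\le l$, with $\mathfrak p_i$ generated by a subset $Y_i\subset Y$. Pad the list with zero ideals so that $l\ge2$. Order it so that $Y_i\ne Y$ for $i>1$. Put
$$v_i=z_1^{\,l-i}z_2^{\,3(i-1)},\qquad \mathfrak a=(v_1,\dots,v_l),\qquad \mathfrak j=(z_1,z_2)\mathfrak a+\sum_i v_i\mathfrak p_i.$$

The ideal $\mathfrak a$ is $(z_1,z_2)$-primary and has the same radical as $\mathfrak j$. Moreover,
$$\mathfrak a/\mathfrak j\cong\bigoplus_iK[X]/\big((z_1,z_2)+\mathfrak p_i\big).$$
So $\mathfrak j$ has exactly the required associated primes.

The set $N$ is partitioned into the cones $v_i[Y\setminus Y_i]$ and the finitely many cones $u[Y]$, where $u\notin\mathfrak a$ is a monomial in $z_1,z_2$. The level of $v_i$ is $l-1+2(i-1)$.

Take $m=l-1$. Condition (L1) holds because only the face at $v_1$ can be empty. For the cones at $v_i$ and $v_{i'}$ with $i<i'$, condition (L2) holds with $e=\deg v_i+1$. Theorem A now proves D(2).

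The choice $l=2$, $\mathfrak p_1=(x)$, $\mathfrak p_2=(y)$ gives the ideal of D(4) with $k=3$. This ideal is even $0$-layered. After adjoining a fifth variable it remains $0$-layered, and Lemma 4.1 applies to the new variable. Its marked scheme is then open for **every** $m\ge0$, although the ideal is not quasi-stable in any order.

### 5.2. Obstructions

**Lemma 5.1.** Let $A$ be a finitely generated algebra over a field $K$. Let $I\subset A[X]$ be a graded ideal such that each $(A[X]/I)_d$ is free of rank $|N_d|$. Let $Z\subset\operatorname{Spec}A$ be the set of points where $N$ is a basis of the fibre of $A[X]/I$. If $Z$ is not constructible, then no $\mathrm{Mf}_m$ is of finite type. In particular, $\mathfrak j$ is not open.

*Proof.* The ideal $IA[h,X]$ defines a map $\operatorname{Spec}A\to Q_K$. For graded ideals having $N$ as a basis of the quotient, (N2) is automatic. So the preimage of $\iota(\mathrm{Mf}_{m,K})$ is $Z$. If $\mathrm{Mf}_m$ were of finite type, $Z$ would be constructible by Chevalley's theorem. ∎

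For distinct variables $x,y$ and a monomial $u$ free of both, define the *slice*
$$\mathfrak j_u=\{f\in K[x,y]:uf\in\mathfrak j\}.$$

**Proposition 5.2.** If $\mathfrak j$ is open, then every nonzero slice contains a power of $x$ or a power of $y$.

*Proof.* Suppose $\mathfrak j_u\ne0$ contains neither. Its monomials then have greatest common divisor $x^\alpha y^\gamma$ with $\alpha,\gamma\ge1$, and $\mathfrak j_u$ agrees with $(x^\alpha y^\gamma)$ in large degrees.

We use a distraction in the sense of [BiCR]. Let $A=K[c,(1-c^2)^{-1}]$. Put $f_0=g_0=1$ and, for $i\ge1$,
$$f_i=(x+cy)x^{i-1},\qquad g_i=(y+cx)y^{i-1}.$$
Define $\theta(x^iy^k)=f_ig_k$, and extend linearly over $A$ and the other variables.

For each monomial $w$, the quotients $\theta(xw)/\theta(w)$ and $\theta(yw)/\theta(w)$ form a basis of $Ax+Ay$. Hence $\theta$ sends monomial ideals to ideals. Applying this to the unit ideal shows that $\theta$ is surjective, and therefore bijective in each degree. So $I=\theta(\mathfrak j)$ is a family as in Lemma 5.1.

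The set $Z$ is the locus where, for every $d$, the principal minor of $\theta$ indexed by the monomials of $\mathfrak j_d$ is nonzero. These minors equal $1$ at $c=0$, so $Z$ contains the generic point.

The minors factor over the slices. On $\mathfrak j_u$, the map $\theta$ is multiplication by
$$cx/y+(1+c^2)+cy/x.$$
For every large $s$, one factor is therefore the $s\times s$ tridiagonal determinant with diagonal entries $1+c^2$ and adjacent entries $c$. It equals
$$1+c^2+\dots+c^{2s}.$$
Every root of unity with $c^2\ne1$ is a zero of this polynomial for arbitrarily large $s$. Thus $Z$ omits infinitely many closed points of a curve while containing its generic point. It is not constructible, so $\mathfrak j$ is not open. ∎

*Proof of D(1).* If $\sqrt{\mathfrak j}$ is not prime, it has a squarefree minimal generator $xyv$, where possibly $v=1$. For $e\gg0$, the slice at $u=v^e$ is nonzero and contains no power of $x$ or $y$. Apply Proposition 5.2. ∎

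*Proof of D(3).* Quasi-stable ideals are open by Theorem B. Conversely, let $\mathfrak j$ be open. If it has no embedded primes or has dimension at most one, then D(1) shows that its associated primes form a chain. So it is quasi-stable up to reordering.

For $n\le3$, the only remaining case is $X=\{x,y,z\}$ and $\sqrt{\mathfrak j}=(z)$. The slices $\mathfrak j_{z^k}$ increase with $k$. The first nonzero one contains a power of, say, $y$, so all nonzero slices do. Hence
$$\mathfrak j:x^\infty\subset\mathfrak j:y^\infty\subset\mathfrak j:z^\infty=(1),$$
and $\mathfrak j$ is quasi-stable in this order. ∎

*Proof of D(4) for $k=2$.* Let $A=K[\zeta,\lambda,(\zeta-1)^{-1}]$ and $T=A[x,y]$. The ring $A[X]/(z_1^2,z_1z_2,z_2^3)$ is $T$-free on $1,z_2,z_1,z_2^2$. The summand $Tz_1\oplus Tz_2^2$ is killed by $z_1$ and $z_2$, so each of its $T$-submodules is an ideal.

Let $I\subset A[X]$ be the preimage of the kernel of the graded map $Tz_1\oplus Tz_2^2\to A[s]^2$ given by
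$$fz_1+gz_2^2\longmapsto\big(sf(s,s)+s^2g(s,s),\ \ sf(s,\zeta s)+\lambda s^2g(s,\zeta s)\big).$$
The image is free of rank one in degree one. It is everything in degrees $d\ge2$, because $\zeta-1$ is a unit. So $I$ is a family as in Lemma 5.1.

In degree $d\ge2$, the monomials of $N$ in this summand are $z_1y^{d-1}$ and $z_2^2x^{d-2}$. They map to $s^d(1,\zeta^{d-1})$ and $s^d(1,\lambda)$. Thus $Z$ is the complement of the infinitely many distinct curves $\lambda=\zeta^{d-1}$. It contains the generic point but no nonempty open set, so it is not constructible. ∎

## References

- **[ABRS]** M. Albert, C. Bertone, M. Roggero, W. M. Seiler, *Computing Quot schemes via marked bases over quasi-stable modules*, arXiv:1511.03547.
- **[BB]** C. Bertone, S. Bovero, *Homogeneous border bases on infinite order ideals*, arXiv:2603.06155.
- **[BCOS]** C. Bertone, F. Cioffi, M. Orth, W. M. Seiler, *Open covers and lex points of Hilbert schemes over quotient rings via relative marked bases*, arXiv:2203.11770.
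- **[BCR]** C. Bertone, F. Cioffi, M. Roggero, *Macaulay-like marked bases*, arXiv:1211.7264.
- **[BG]** I. Bermejo, P. Gimenez, *Saturation and Castelnuovo–Mumford regularity*, J. Algebra 303 (2006).
- **[BiCR]** A. M. Bigatti, A. Conca, L. Robbiano, *Generic initial ideals and distractions*, Comm. Algebra 33 (2005).
- **[BLR]** C. Bertone, P. Lella, M. Roggero, *A Borel open cover of the Hilbert scheme*, arXiv:0909.2184.
- **[CMR1]** M. Ceria, T. Mora, M. Roggero, *Term-ordering free involutive bases*, arXiv:1310.0916.
- **[CMR2]** M. Ceria, T. Mora, M. Roggero, *A general framework for Noetherian well ordered polynomial reductions*, arXiv:1511.03234.
- **[EGA]** A. Grothendieck, *Éléments de géométrie algébrique IV₄*, Publ. Math. IHÉS 32 (1967).
- **[H]** R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- **[LR]** P. Lella, M. Roggero, *On the functoriality of marked families*, J. Commut. Algebra 8 (2016).
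- **[M]** B. Mourrain, *A new criterion for normal form algorithms*, AAECC-13, LNCS 1719, 1999.
- **[N]** N. Nitsure, *Construction of Hilbert and Quot schemes*, in *Fundamental Algebraic Geometry*, AMS, 2005.
- **[PS]** R. Piene, M. Schlessinger, *On the Hilbert scheme compactification of the space of twisted cubics*, Amer. J. Math. 107 (1985).
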